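# Phase-Breaking in Chaotic Cavities: Exact Conductance Statistics for Any Number of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chaotic cavity in which phase-breaking is modeled by a voltage probe. We obtain the mean and variance of the conductance exactly, for leads and a probe of any width, with and without time-reversal symmetry. The weak-localization correction and the unitary variance are both fixed by one number, the mean Fano factor of the probe. The Baranger–Mello interpolation formula turns out to be a rigorous lower bound on the size of the weak-localization correction, and we bound its error. We also show that every moment of the rescaled conductance equals that of a signed sum of three gamma variables, up to an error inversely proportional to the total number of channels. The limiting distribution is Gaussian if and only if both current leads are wide, however strong the phase-breaking.

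PACS numbers: 73.23.-b, 05.45.Mt, 72.15.Rn

---

Interference in a ballistic quantum dot produces a weak-localization correction (WLC) to the average conductance and fluctuations about that average. For a chaotic, fully coherent dot, both effects follow from the circular ensembles of random-matrix theory [1,2]. The measured effects are smaller because electrons lose phase memory inside the dot. The relevant experiments use leads with only a few channels and moderate phase-breaking [3], so that no channel number is large.

The standard description is due to Baranger and Mello [4] and to Brouwer and Beenakker [5], who attached Büttiker's voltage probe [6] to the cavity. Ref. [4] found the mean and variance for a very wide probe and joined them to the coherent values by interpolation formulae, which were checked numerically. Ref. [5] solved the case of single-channel leads. Ref. [7] extended that solution to spatially uniform dephasing and noticed that it stays non-Gaussian at strong phase-breaking. It also derived the mean and variance to leading order for wide leads (see also Ref. [8]). To our knowledge, neither the variance nor, beyond a one-channel probe, the WLC has been found exactly for multichannel leads.

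In this paper we calculate both quantities for all channel numbers. The difficulty is that current conservation makes the conductance a ratio of transmission coefficients. We show that the random denominator can be handled exactly by integration by parts.

Leads 1 and 2 have $N_1$ and $N_2$ channels, and the probe, lead 3, has $m\equiv N_\phi\ge1$. All three are ideal. The total scattering matrix $S$ belongs to the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. If the probe draws no current, the conductance in units of $2e^2/h$ is

$$
g=T_{21}+\frac{T_{23}T_{31}}{T_{31}+T_{32}},\tag{1}
$$

where $T_{ij}$ is the transmission coefficient from lead $j$ to lead $i$. We use the abbreviations

$$
N=N_1+N_2,\quad g_0=\frac{N_1N_2}{N},\quad b=\frac\beta2,\quad \sigma=2-\beta,\quad L=N+m+\sigma .\tag{2}
$$

The WLC is $\delta g=\langle g\rangle^{(\beta=1)}-\langle g\rangle^{(\beta=2)}$. In this notation the interpolation formulae of Ref. [4], proposed for $N_1=N_2$, read

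$$
\delta g\simeq-\frac{g_0}{N+m},\qquad {\rm var}\,g\simeq\frac{g_0^2}{(\sqrt{N^2-1}+m)^2}\quad(\beta=2).\tag{3}
$$

Below we first derive the exact mean and variance, Eqs. (14) and (18). We then bound the error of Eq. (3) in Eqs. (22) and (23), obtain the distribution in Eq. (25), and discuss what this means for experiments.

We begin by separating eigenvectors from eigenvalues. Let $r$ be the $N\times N$ block of $S$ belonging to leads 1 and 2, and let $\Pi_1,\Pi_2$ project onto these leads. Define the bilinear form $B(x,y)={\rm tr}(xy)-{\rm tr}(xryr^\dagger)$ and put $G_{ij}=B(\Pi_i,\Pi_j)$. Unitarity gives

$$
T_{21}=-G_{21},\quad T_{23}=G_{21}+G_{22},\quad T_{31}=G_{11}+G_{21},\quad T_{31}+T_{32}=B(1,1)\equiv Q .
$$

Hence Eq. (1) is $g=\det G/Q$. Now introduce the matrix $\Lambda=\Pi_1-N_1/N$ familiar from the coherent problem [9]. It satisfies ${\rm tr}\,\Lambda=0$, ${\rm tr}\,\Lambda^2=g_0$, and ${\rm tr}\,\Lambda^4=g_0(1-3g_0/N)$. The change of basis from $(\Pi_1,\Pi_2)$ to $(\Lambda,1)$ has unit determinant, so

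$$
g=g_0-W-J,\qquad W={\rm tr}\,\Lambda r\Lambda r^\dagger,\qquad J=\frac{{\rm tr}\,\Lambda(1-rr^\dagger)\;{\rm tr}\,\Lambda(1-r^\dagger r)}{Q}.\tag{4}
$$

As in the single-channel calculation of Ref. [7], write $r=U\rho V$ with $\rho$ diagonal and nonnegative. The invariance of the ensemble lets us take $U$ and $V$ Haar distributed in $U(N)$ and independent of $\rho$. They are independent of each other for $\beta=2$, while $V=U^T$ for $\beta=1$. The entries $\tau_i$ of $\tau=1-\rho^2$ are the transmission eigenvalues into the probe. We set $R_i=1-\tau_i$ and $p_k=\sum_i\tau_i^k$, so that $Q=p_1$, and define

$$
X=N-Q,\quad P=Q-p_2,\quad \Delta=p_2-\frac{Q^2}{N},\quad F=\frac PQ,\quad D=\frac\Delta Q .\tag{5}
$$

All of these are nonnegative, and $F+D=X/N$. The quantity $F$ is the Fano factor for transport between the probe and the two leads taken together.

With $A=U^\dagger\Lambda U$ and $A'=V\Lambda V^\dagger$, Eq. (4) becomes

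$$
g_0-g=K(A,A'),\qquad K(x,y)={\rm tr}(x\rho y\rho)+\frac{{\rm tr}(x\tau)\,{\rm tr}(y\tau)}{Q}-\frac{{\rm tr}\,x\;{\rm tr}\,y}{N}.\tag{6}
$$

The last term vanishes on $A$ and $A'$. It is included so that $K(1,y)=0$ for every $y$.

Averages over $U$ follow from the character expansion [10]

$$
\langle({\rm tr}\,Ax)^k\rangle=k!\sum_{\lambda\vdash k}\frac{s_\lambda(\Lambda)s_\lambda(x)}{(N)^{(1)}_\lambda},\qquad (z)^{(b)}_\lambda\equiv\prod_{(i,j)\in\lambda}\bigl[z+j-1-b(i-1)\bigr].\tag{7}
$$

Here $s_\lambda$ is a Schur function and $\lambda$ has at most $N$ rows. The cases $k=1,2$ show that the components of $A$, in an orthonormal basis of traceless Hermitian matrices, are uncorrelated, with mean zero and variance $c=g_0/(N^2-1)$.

For $\beta=2$ the matrices $A$ and $A'$ are independent, and for $\beta=1$ we have $A'=A^T$. We therefore need the trace $t_1$ of the form $K(x,y^T)$ and the sum $t_2$ of its squared matrix elements, which is the same as for $K(x,y)$. Since $K(1,y)=0$, both can be evaluated in the space of all Hermitian matrices:

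$$
t_1=X+\frac{p_2}{Q}-1=X-F,\qquad t_2=X^2-1+\frac{2(p_2-p_3)}{Q}+\frac{p_2^2}{Q^2}.\tag{8}
$$

It follows that $\langle g\rangle=g_0$ for $\beta=2$, and that

$$
\delta g=-c\,\langle t_1\rangle^{(\beta=1)},\qquad ({\rm var}\,g)^{(\beta=2)}=c^2\langle t_2\rangle^{(\beta=2)}.\tag{9}
$$

Next we average over the eigenvalues. There are $n=\min(N,m)$ nonzero $\tau_i$. Their density on $[0,1]^n$ is proportional to $\prod_{i<j}|\tau_i-\tau_j|^\beta\prod_i\tau_i^{a-1}$, with $a=b(|N-m|+1)$ [2]. We integrate by parts along $v(\tau)=\tau^k(1-\tau)$, which leaves no boundary terms. This gives the Virasoro, or loop, equations [11]

$$
\Bigl\langle\sum_i v(\tau_i)\,\partial_i\Phi\Bigr\rangle=b\,\langle V_k\Phi\rangle,\tag{10}
$$

where

$$
-bV_k=\sum_i\Bigl[v'(\tau_i)+(a-1)\frac{v(\tau_i)}{\tau_i}\Bigr]+\beta\sum_{i<j}\frac{v(\tau_i)-v(\tau_j)}{\tau_i-\tau_j}.
$$

Explicitly,

$$
\begin{aligned}
V_1&=LQ-Nm,\\
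V_2&=(L+\sigma)p_2+Q^2-LQ,\\
V_3&=(L+2\sigma)p_3+2Qp_2-(L+\sigma)p_2-Q^2 .
\end{aligned}
$$

We will insert functions $\Phi$ that contain $\ln Q$ or $1/Q$. To justify this, replace $Q$ in $\Phi$ by $Q+\epsilon$ and use dominated convergence, noting that the density of $Q$ is proportional to $Q^{bNm-1}$ for $Q<1$. The only restriction arises for $k=1$ and $\Phi=1/Q$, which requires $bNm>1$.

The choice $k=1$, $\Phi=1$ gives $\mu\equiv\langle Q\rangle=Nm/L$. The choice $\Phi=f(Q)$ gives

$$
\langle Pf'(Q)\rangle=bL\,\langle(Q-\mu)f(Q)\rangle .\tag{11}
$$

If $\kappa_2,\kappa_3$ denote the cumulants of $Q$, this implies $\langle P\rangle=bL\kappa_2$ and ${\rm cov}(P,Q)=bL\kappa_3/2$. These polynomial averages are known [12]:

$$
\frac{\langle P\rangle}{\mu}=\frac{(N+\sigma)(m+\sigma)}{(L-1)(L+1+\sigma)},\qquad \frac{\kappa_3}{\kappa_2}=\frac{2[\sigma-(N-m)^2]}{b\,(L-2)L(L+2+2\sigma)}.\tag{12}
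$$

In particular, $\langle X\rangle=N(N+\sigma)/L$, $\langle X^2\rangle=\langle X\rangle^2+\kappa_2$, and $\langle p_2\rangle=\mu-\langle P\rangle$ are explicit rational functions.

The key step is to take $k=1$ and $\Phi=p_2/Q$. This produces exactly the combination that appears in $t_2$:

$$
\Bigl\langle\frac{2(p_2-p_3)}{Q}+\frac{p_2^2}{Q^2}\Bigr\rangle=bL\langle p_2\rangle-(bNm-1)\bigl(1-\langle F\rangle\bigr).\tag{13}
$$

For $\beta=2$ we have $L\langle p_2\rangle=Nm-L^2\kappa_2$ and $(L^2-1)\kappa_2=\mu^2$. Therefore $\langle t_2\rangle=N^2(N-m)/L+(Nm-1)\langle F\rangle$. Substituting this and $F=X/N-D$ into Eq. (9), we arrive at our first main result:

$$
\boxed{\;\delta g=-g_0\Bigl[\frac1{N+m+1}+d_1\Bigr],\qquad ({\rm var}\,g)^{(\beta=2)}=\frac{g_0^2}{N^2-1}\Bigl[\frac{N}{N+m}-(Nm-1)\,d_2\Bigr].\;}\tag{14}
$$

The number $d_\beta$ is determined by the mean Fano factor, which follows from Eq. (11) with $f=\ln Q$:

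$$
d_\beta\equiv\frac{\langle D\rangle}{N^2-1}=\frac{(N+\sigma)/L-\langle F\rangle}{N^2-1},\qquad \langle F\rangle=bL\,\langle(Q-\mu)\ln Q\rangle .\tag{15}
$$

The last average can be written out for all $N$ and $m$. The Selberg–Kadell integral [13] gives the moments $M_k=\langle(n-Q)^k\rangle$. Expanding $\ln Q$ about $Q=n$, we find

$$
\langle F\rangle=bL\sum_{k\ge1}\frac{M_{k+1}-M_1M_k}{k\,n^k},\qquad M_k=\sum_{\lambda\vdash k}C_\lambda(1^n)\,\frac{(bn-b+1)^{(b)}_\lambda}{(bL)^{(b)}_\lambda}.\tag{16}
$$

Here $\lambda$ has at most $n$ rows, and $C_\lambda$ is the Jack polynomial with parameter $1/b$, normalized by $\sum_{\lambda\vdash k}C_\lambda(x)=({\rm tr}\,x)^k$. The series converges, and its terms are positive rational numbers.

The variance for $\beta=1$ requires the fourth moment of $A$. For traceless $x$, write $q_j={\rm tr}\,x^j$. The Schur functions of degree four are then

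$$
s_{(4)}=-s_{(3,1)}=\tfrac18(q_2^2+2q_4),\qquad s_{(1^4)}=-s_{(2,1,1)}=\tfrac18(q_2^2-2q_4),\qquad s_{(2,2)}=\tfrac14q_2^2 .
$$

Equation (7) becomes

$$
\begin{gathered}
\langle({\rm tr}\,Ax)^4\rangle=3\bigl[\omega_+(q_2^2+2q_4)+\omega_-(q_2^2-2q_4)+\omega_0q_2^2\bigr],\\
\omega_\pm=\frac{g_0^2\pm2g_0(1-3g_0/N)}{4N(N\mp1)(N\pm2)(N\pm3)},\qquad \omega_0=\frac{g_0^2}{2N^2(N^2-1)} ,
\end{gathered}\tag{17}
$$

with $\omega_-=0$ for $N\le3$.

To apply this, write $K(A,A^T)=\sum_\alpha{\rm tr}(Ae_\alpha)\,{\rm tr}(Af_\alpha)$, where, in terms of matrix units $E_{ij}$,

$$
\sum_\alpha e_\alpha\otimes f_\alpha=\sum_{i,j}\rho_i\rho_j\,E_{ij}\otimes E_{ij}+\frac{\tau\otimes\tau}{Q}-\frac{1\otimes1}{N}.
$$

This tensor is symmetric and its partial traces vanish, so $e_\alpha$ and $f_\alpha$ may be taken traceless. We polarize Eq. (17) and insert $e_\alpha,f_\alpha,e_\gamma,f_\gamma$. The term $3q_2^2$ becomes the sum over three pairings, $z_1=t_1^2+2t_2$. The term $3q_4$ becomes half the sum over six cyclic orders, $z_2=2h_1+h_2$, where

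$$
\begin{aligned}
h_1&={\rm tr}\Bigl(\sum_\alpha e_\alpha f_\alpha\Bigr)^2=\sum_{i=1}^N\Bigl(R_i+\frac{\tau_i^2}{Q}-\frac1N\Bigr)^2,\\
h_2&=\sum_{\alpha,\gamma}{\rm tr}(e_\alpha e_\gamma f_\alpha f_\gamma)=h_1+X^2-\sum_iR_i^2 .
\end{aligned}
$$

Hence

$$
\boxed{\;({\rm var}\,g)^{(\beta=1)}=(\omega_++\omega_-+\omega_0)\langle z_1\rangle+2(\omega_+-\omega_-)\langle z_2\rangle-(\delta g)^2 .\;}\tag{18}
$$

To evaluate the two averages, put $\phi_k=\langle p_k/Q\rangle$ and $u=\langle p_2/Q^2\rangle$. Equation (13) eliminates $\langle p_2^2/Q^2\rangle$. Adding the cases $k=2$ and $k=3$ of Eq. (10), with $\Phi=1/Q$, gives

$$
\langle p_4/Q^2\rangle=u-\tfrac12L+\tfrac12(L+2)\phi_3+\langle p_2\rangle .
$$

Using also $\sum_iR_i^2=2X-N+p_2$, we obtain

$$
\begin{aligned}
\langle z_1\rangle={}&3\langle X^2\rangle-2\langle X\rangle-1+\bigl(\tfrac32L-2\bigr)\langle p_2\rangle+\bigl(2N-1-\tfrac32Nm\bigr)\phi_2+2\phi_3,\\
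\langle z_2\rangle={}&\langle X^2\rangle+\bigl(4-\tfrac6N\bigr)\langle X\rangle-2N+\tfrac3N-\tfrac32L+5\langle p_2\rangle\\
&+6\bigl(1-\tfrac1N\bigr)\phi_2+\tfrac32(L-2)\phi_3+3u .
\end{aligned}\tag{19}
$$

The three remaining numbers are averages over $Q$ alone:

$$
\begin{aligned}
\phi_2&=1-\langle F\rangle,\\
\phi_3&=\phi_2-\tfrac12(L+1)\langle P\rangle-\tfrac12\bigl\langle\bigl[1+Q-\tfrac12(L+1)(LQ-Nm)\bigr]Q\ln Q\bigr\rangle,\\
u&=\tfrac12L-\bigl(\tfrac12Nm-1\bigr)\langle Q^{-1}\rangle\qquad(Nm>2).
\end{aligned}\tag{20}
$$

The second line is Eq. (10) with $k=2$ and $\Phi=\ln Q$, after $P$ is eliminated by Eq. (11) with $f=Q\ln Q-Q$. The third line is Eq. (11) with $f=1/Q$. In the excluded case $N=2$, $m=1$, one simply has $u=1$. Expanding $\ln Q$ and $1/Q$ about $Q=n$ expresses all three numbers through the $M_k$ of Eq. (16).

As a check, for $N_1=N_2=m=1$ Eqs. (14) and (18) give $\delta g=-1/6$ and variances $1/18$ ($\beta=1$) and $5/108$ ($\beta=2$), in agreement with Ref. [5].

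A new case is $N_1=N_2=m=2$, where the eigenvalue integrals factorize in the variables $\tau_1$ and $\tau_2/\tau_1$. For $\beta=1$ they give $\langle F\rangle=6\pi-649/35$, $\phi_3=34/63$, and $u=15\pi-93/2$. For $\beta=2$ they give $\langle F\rangle=1333/9-(640/3)\ln2$. Thus

$$
\delta g=-\frac{107-30\pi}{75}\approx-0.1700,\qquad ({\rm var}\,g)^{(\beta=2)}=\frac{9379-13440\ln2}{2025}\approx0.0312,
$$

and $({\rm var}\,g)^{(\beta=1)}\approx0.0546$. The interpolated values of Ref. [4] are $-0.1667$, $0.0290$, and $0.0521$, respectively.

We can now determine how accurate the interpolation is in general. The Cauchy–Schwarz inequality gives

$$
\langle F\rangle\ge\frac{\langle P\rangle^2}{\langle PQ\rangle},\qquad \langle D\rangle\ge\frac{\langle\Delta\rangle^2}{\langle\Delta Q\rangle}.
$$

Since $F+D=X/N$, these bound $d_\beta$ from both sides. The required averages follow from Eq. (12), from ${\rm cov}(P,Q)=bL\kappa_3/2$, and from

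$$
\langle\Delta\rangle=\mu-\langle P\rangle-\frac{\mu^2+\kappa_2}{N},\qquad {\rm cov}(\Delta,Q)=\Bigl(1-\frac{2\mu}N\Bigr)\kappa_2-\Bigl(\frac{bL}2+\frac1N\Bigr)\kappa_3 .
$$

For $\beta=1$, with $\Omega=Nm(L-2)(L+4)$, the result is

$$
\begin{aligned}
d_1&\ge\frac{N+2}{N(L-1)(L+2)}\Bigl[1+\frac{4(N-m+1)(m+1)}{\Omega}\Bigr]^{-1},\\
d_1&\le\frac1{N-1}\Bigl\{\frac1L-\frac{m+1}{(L-1)(L+2)}\Bigl[1+\frac{2-2(N-m)^2}{\Omega}\Bigr]^{-1}\Bigr\}.
\end{aligned}\tag{21}
$$

The square brackets are $\langle\Delta Q\rangle/\mu\langle\Delta\rangle$ and $\langle PQ\rangle/\mu\langle P\rangle$, so both are positive.

For $m\ge2$ we have $2(N-m+1)(L+2)<m(L-2)(L+4)$. The first bracket is then less than

$$
1+\frac{2(m+1)}{N(L+2)}=\frac{(N+2)L}{N(L+2)},
$$

and therefore $d_1>1/[L(L-1)]$. For $m=1$ we have $D=Q(1-1/N)$, which gives $d_1=1/[L(L-1)]$ exactly.

The inverse of the second bracket is at least $1-2/\Omega$, and $L(m+1)\le\Omega$. With $\eta=(N+1)/(N-1)$ this gives

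$$
d_1\le\frac{\eta}{(L-1)(L+2)}<\frac{\eta}{L(L-\eta)}.
$$

Inserting both bounds in Eq. (14), we conclude that for all $N_1,N_2,m\ge1$

$$
\boxed{\;\delta g=-\frac{g_0}{N+m-\theta},\qquad 0\le\theta<\frac{2}{N-1}.\;}\tag{22}
$$

The interpolation formula corresponds to $\theta=0$. It is exact for $m=1$, consistent with the special case treated in Ref. [4], and it underestimates $|\delta g|$ for every $m\ge2$. As $m\to\infty$, both sides of Eq. (21) give $L^2d_1\to(N+2)/N$, so $\theta\to2/N$. The upper limit in Eq. (22) is therefore close to optimal.

For $\beta=2$ the same averages give

$$
\frac{\langle\Delta\rangle}{\mu}=\frac{N^2-1}{L^2-1},\qquad \frac{\langle\Delta Q\rangle}{\mu\langle\Delta\rangle}=1+\xi,\qquad \xi=\frac{2(N-m)}{N(L^2-4)} .
$$

Thus $d_2\ge(1-\xi)/(L^2-1)$, and Eq. (14) yields

$$
\frac{(L^2-1)\,{\rm var}\,g}{g_0^2}-1\le\frac{2-N/L+(Nm-1)\xi}{N^2-1}\le\frac{5N+2/N}{(N^2-1)L}<\frac8{NL}.
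$$

The middle step uses

$$
2+(Nm-1)\xi=\frac{2[(3N+1/N)L-2N^2-6]}{L^2-4}\le\frac{2(3N+1/N)}{L}.
$$

For a lower bound, pad $\Lambda$ with zeros, so that $W={\rm tr}\,\Lambda S\Lambda S^\dagger$. Equation (7) in dimension $L$ gives $\langle W^2\rangle=g_0^2/(L^2-1)$. The average over $U$ and $V$ gives $\langle WJ\rangle=c^2\langle\sum_iR_i(\tau_i-Q/N)^2/Q\rangle\ge0$. Therefore

$$
\frac{g_0^2}{L^2-1}\le({\rm var}\,g)^{(\beta=2)}<\frac{g_0^2}{L^2-1}\Bigl(1+\frac8{NL}\Bigr).\tag{23}
$$

The interpolated variance in Eq. (3) lies in the same interval, because

$$
0<L^2-1-(\sqrt{N^2-1}+m)^2<\frac{2m}N<\frac{2(L^2-1)}{NL}.
$$

Its relative error is thus below $8/(NL)$ for all channel numbers.

We turn to the distribution of the conductance. Let $\zeta=bL(g_0-g)/g_0$. Let $\Gamma_\nu,\Gamma'_\nu,\Gamma''_\nu$ denote independent gamma variables with density $x^{\nu-1}e^{-x}/\Gamma(\nu)$, and define

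$$
Y=\frac1N\Bigl[\frac{N_2}{N_1}\,\Gamma_{\nu_1}+\frac{N_1}{N_2}\,\Gamma'_{\nu_2}-\Gamma''_{\beta N_1N_2}\Bigr],\qquad \nu_i=N_i(bN_i+1-b).\tag{24}
$$

The law of $Y$ does not depend on $m$. We will show that for every $k$

$$
\boxed{\;\bigl|\langle\zeta^k\rangle-\langle Y^k\rangle\bigr|\le\frac{C_k}{L}\quad\text{for all }N_1,N_2,m\ge1 .\;}\tag{25}
$$

Here and below, $C_k$ denotes a constant that depends only on $k$. The order $1/L$ cannot be improved in general: for $\beta=1$, $\langle\zeta\rangle-\langle Y\rangle=Ld_1/2\ge1/[2(L-1)]$.

Consider $W$ first. Let $Z$ be a complex Gaussian matrix of the same size as $S$, symmetric if $\beta=1$, with weight $\exp(-{\rm tr}\,ZZ^\dagger)$. Each independent entry of $Z$ contributes one exponential variable to ${\rm tr}\,\Lambda Z\Lambda Z^\dagger$. Counting the entries in each block shows that this trace is distributed as $g_0Y$.

We compare $Z$ with $S$ by a theorem of Faraut and Korányi [14], which states the following. Under $Z\to UZV$ (or $UZU^T$ for $\beta=1$), the homogeneous polynomials of degree $k$ in the entries split into irreducible spaces $\mathcal P_\lambda$. These are labeled by the partitions $\lambda\vdash k$ with at most $N+m$ rows, and they are mutually orthogonal in both ensembles. For $p,q\in\mathcal P_\lambda$,

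$$
\langle p(Z)q(Z)^*\rangle=(bL)^{(b)}_\lambda\,\langle p(S)q(S)^*\rangle .
$$

For a basis $\{p\}$ orthonormal in the Gaussian average, $({\rm tr}\,xy^\dagger)^k/k!=\sum_pp(x)p(y)^*$. Setting $x=\Lambda y\Lambda$ and averaging over $y=S$ or $y=Z$, we get

$$
\langle W^k\rangle=k!\sum_{\lambda\vdash k}\frac{\chi_\lambda}{(bL)^{(b)}_\lambda},\qquad g_0^k\langle Y^k\rangle=k!\sum_{\lambda\vdash k}\chi_\lambda .\tag{26}
$$

Here $\chi_\lambda$ is the trace of the map $p(y)\to p(\Lambda y\Lambda)$ on $\mathcal P_\lambda$. It equals $s_\lambda(\Lambda)^2$ for $\beta=2$ and $s_{2\lambda}(\Lambda)$ for $\beta=1$.

In both cases $\chi_\lambda$ is a fixed polynomial of total degree $2k$ in the traces ${\rm tr}\,\Lambda^j$. Since ${\rm tr}\,\Lambda=0$ and $|{\rm tr}\,\Lambda^j|\le g_0^{j/2}$ for $j\ge2$, we have $|\chi_\lambda|\le C_kg_0^k$. Each factor of $(bL)^{(b)}_\lambda$ is at least $b$ and differs from $bL$ by less than $k$, so

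$$
\bigl|(bL)^k/(bL)^{(b)}_\lambda-1\bigr|\le C_k/L .
$$

Thus $bLW/g_0$ has uniformly bounded moments and obeys Eq. (25).

It remains to show that $J$ is small. Apply Eq. (7) to the traceless matrix $x=\tau-Q/N$, for which ${\rm tr}\,x^2=\Delta$. The same estimate of the Schur functions bounds the average of $({\rm tr}\,A\tau)^{2k}$ over $U$ by $C_k(g_0\Delta/N^2)^k$, and likewise for $A'$. By the Cauchy–Schwarz inequality,

$$
\langle|J|^k\rangle\le C_k\,(g_0/N^2)^k\,\langle D^k\rangle .\tag{27}
$$

We claim that $\langle D^k\rangle\le C_k(N/L)^{2k}$. For $m<N$ this follows from $D\le1$ and $L\le2N$.

For $m\ge N$, put $w=\sum_iR_i^2$. Because $w\le X$,

$$
D=\frac{w-X^2/N}{N-X}\le\frac wN .
$$

Integrating by parts as in Eq. (10), now along $R^2(1-R)$ and with $\Phi=w^{k-1}$, we find

$$
b(L+\sigma)\langle w^k\rangle=\Bigl\langle\bigl[(2+\beta N-\beta)X-bX^2\bigr]w^{k-1}+2(k-1)w^{k-2}\sum_iR_i^3(1-R_i)\Bigr\rangle .
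$$

Since $\sum_iR_i^3\le Xw$ and $X\le\sqrt{Nw}$, the right side is at most $2(N+k)\sqrt N\,\langle w^{k-1/2}\rangle$. Hölder's inequality then gives $\langle(w/N)^k\rangle\le[2(N+k)/(bL)]^{2k}$, which proves the claim.

Equation (27) now shows that $\langle|bLJ/g_0|^k\rangle\le C_k/L^k$. Expanding $\zeta^k=[bL(W+J)/g_0]^k$ and applying Hölder's inequality to the mixed terms completes the proof of Eq. (25).

To identify the limiting shapes, take $N_1\le N_2$. The variable $Y$ has mean $1-b$ and variance

$$
{\rm var}\,Y=b+(1-b)\,\frac{N_1^3+N_2^3}{N_1N_2N^2}\in[b,1].
$$

All coefficients in Eq. (24) are at most $1/N_1$ in magnitude, so for $k\ge3$ the $k$th cumulant of $Y$ is at most $(k-1)!\,N_1^{2-k}$ in magnitude. Any sequence of cavities with $L\to\infty$ has a subsequence of one of three types:

1. Both $N_1$ and $N_2$ are fixed. Then $Y$ is fixed.
2. $N_1$ is fixed and $N_2\to\infty$. Then $Y$ tends to $\Gamma_{\nu_1}/N_1-bN_1$.
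3. $N_1\to\infty$. Then $Y$ tends to a Gaussian with mean $1-b$ and variance $b$.

In each case the moments converge, and the limit has a continuous distribution that is determined by its moments. By Eq. (25), $\zeta$ has the same limit. Consequently

$$
\sup_x\bigl|{\rm Prob}(\zeta\le x)-{\rm Prob}(Y\le x)\bigr|\to0\qquad(L\to\infty),\tag{28}
$$

uniformly in how the channels are divided among the three leads.

The limits in the first two cases have a positive fourth cumulant. Hence *the conductance becomes Gaussian if and only if $\min(N_1,N_2)\to\infty$*, whatever the probe does. For $N_1=N_2=1$, Eq. (24) reproduces the strong-dephasing law of Ref. [7]. The approach to a Gaussian with increasing $N_\phi$, suggested in Ref. [4], fails for every fixed lead width.

Equation (25) also controls the orthogonal interpolation formula of Ref. [4]. For equal leads, that formula is

$$
{\rm var}\,g\simeq\frac{2g_0^2(1+1/N)}{(m+N')^2},\qquad N'=\frac{(N+1)^{3/2}(N+3)^{1/2}}{N+2},
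$$

where $N<N'<N+1$. Equation (25) gives ${\rm var}\,g=2g_0^2(1+1/N)L^{-2}[1+O(1/L)]$. The relative error is therefore $O(1/L)$, uniformly in $N$ and $m$.

These results have two consequences for experiments analyzed with this model. First, a value of $N_\phi$ extracted from the WLC by means of Eq. (3) is too small by exactly $\theta$. For two channels per lead and $N_\phi=4$, Eq. (21) gives $0.18<\theta<0.27$. Second, for equal leads the excess kurtosis of $g$ tends at strong phase-breaking to $6/N^2$ for $\beta=2$ and to $12/[N(N+1)]$ for $\beta=1$. With two channels per lead these values are $3/8$ and $3/5$, and further phase-breaking does not remove them.

Equations (9) and (18) use only the invariance of $r$ under rotations within the current leads. They therefore also hold for a probe with a tunnel barrier, including the uniform-dephasing limit of Ref. [7], if the averages are taken over the corresponding eigenvalue densities [15]. The evaluation of those averages by Eq. (10), and the results built on it, are specific to the ideal probe. We have not extended them to tunnel probes.

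In conclusion, we have found the mean and variance of the conductance in the voltage-probe model exactly, for all channel numbers and for both the orthogonal and unitary ensembles. The interpolation formulae of Ref. [4] now have proven error bounds. For a large total number of channels, phase-breaking sets the scale of the conductance fluctuations, while the widths of the two current leads alone set their shape.

---

[1] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994); R. A. Jalabert, J.-L. Pichard, and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).

[2] For reviews see C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997); Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[3] I. H. Chan *et al.*, Phys. Rev. Lett. **74**, 3876 (1995); A. G. Huibers *et al.*, *ibid.* **81**, 1917 (1998).

[4] H. U. Baranger and P. A. Mello, Phys. Rev. B **51**, 4703 (1995), arXiv:cond-mat/9411056. We refer to the arXiv version, whose $g$ is twice ours and whose $N$ is the number of channels per lead.

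[5] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **51**, 7739 (1995).

[6] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[7] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997).

[8] I. L. Aleiner and A. I. Larkin, Phys. Rev. B **54**, 14423 (1996).

[9] I. L. Aleiner, P. W. Brouwer, and L. I. Glazman, Phys. Rep. **358**, 309 (2002).

[10] C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[11] V. Al. Osipov and E. Kanzieper, Phys. Rev. Lett. **101**, 176804 (2008), applied such constraints to coherent transport. For general $\beta$ see P. J. Forrester, A. A. Rahman, and N. S. Witte, arXiv:1707.04842.

[12] D. V. Savin and H.-J. Sommers, Phys. Rev. B **73**, 081307 (2006); D. V. Savin, H.-J. Sommers, and W. Wieczorek, *ibid.* **77**, 125332 (2008), Eqs. (5), (9), and (10). These papers also contain the relations of $\langle P\rangle$ and ${\rm cov}(P,Q)$ to $\kappa_2$ and $\kappa_3$.

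[13] K. W. J. Kadell, Adv. Math. **130**, 33 (1997); J. Kaneko, SIAM J. Math. Anal. **24**, 1086 (1993).

[14] J. Faraut and A. Korányi, J. Funct. Anal. **88**, 64 (1990). We use the comparison of the Fock and Shilov-boundary inner products for square and for symmetric matrices.

[15] P. Vidal and E. Kanzieper, arXiv:1111.5557; A. Jarosz, P. Vidal, and E. Kanzieper, arXiv:1412.7970; A. Grabsch, arXiv:1909.01002.
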